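\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\med}{\operatorname{median}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\rH}{\widetilde{H}}

\title{The Persistent Homology Transform of absolute retracts is not injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Persistent Homology Transform (PHT) of a shape in $\R^n$ lists the persistence diagrams of its height functions in all directions. It is known to determine every compact o-minimal set. The transform is also defined for every compact neighbourhood retract, and we show that on this larger class it is not injective. For each $n\geq 7$ we construct continuum many compact absolute retracts in $\R^n$ whose persistence modules are isomorphic in every direction and every degree, over every field. Their extended persistence modules are isomorphic as well. The proof uses a Mayer--Vietoris splitting between a shape and its complement to cut bars in half exactly, and then cancels all bars in an infinite telescoping sum. We apply the construction to polyhedra, showing that uniform local contractibility gives no modulus of continuity for the inverse of the PHT.
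\end{abstract}

\section{Introduction}

A shape descriptor is most useful when different shapes are guaranteed to receive different descriptions. The Persistent Homology Transform (PHT) was introduced with such a guarantee. It assigns to a compact set $A\subset\R^n$ and a unit vector $v$ the persistent homology of the height function $x\mapsto\langle x,v\rangle$ on $A$. Turner, Mukherjee and Boyer proved that this information determines a finite simplicial complex in $\R^2$ or $\R^3$ \cite{TMB}. Curry, Mukherjee and Turner \cite{CMT}, and independently Ghrist, Levanger and Mai \cite{GLM}, proved that it determines any constructible set, meaning a compact set definable in an o-minimal structure, in any dimension. This is one of the main positive results on the inverse problem for persistence \cite{OS}.

The injectivity theorem covers far fewer shapes than the definition does. Its proof replaces each persistence diagram by an Euler characteristic curve and inverts a Radon transform, which requires finite Betti numbers. Persistence diagrams need much less \cite{CSGO,BMS}. They exist, with only finitely many bars above any given length, whenever $A$ is a retract of one of its neighbourhoods. For such a set the Euler curves may be undefined, but the diagrams still record every birth and death and how they are paired. It is natural to ask whether they still determine the shape, so that tameness is only a convenience of the proof. To our knowledge this question has remained open.

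This paper answers it in the negative. \emph{For every $n\geq7$ there are continuum many distinct compact absolute retracts in $\R^n$ with exactly the same PHT} (Theorem~\ref{thm:main}). The sets are contractible and locally contractible, and the agreement holds for all directions, not just for almost all. The differences between them are large: in $\R^7$, one of the sets contains the unit cube and another misses its interior. Passing to the Extended Persistent Homology Transform (XPHT) of Turner, Robins and Morgan \cite{TRM} does not separate them.

The failure has a consequence for finite data. Stopping the construction early gives two polyhedra which still differ by a unit cube, and whose barcodes agree in every direction except for arbitrarily short bars. These polyhedra are uniformly locally contractible (Theorem~\ref{thm:polyhedra}). Stability theorems for reconstruction, such as that of Frosini and Landi for plane curves of bounded curvature \cite{FL}, therefore cannot hold in all dimensions under this topological hypothesis alone.

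\subsection{Outline of paper}

Section~\ref{sec:pht} defines the transforms for neighbourhood retracts and shows how to read them from the complement of a contractible shape. Our shapes are regions under the graphs of semicontinuous functions on a six-dimensional cube. Section~\ref{sec:terrain} gives two ways of recognising that such a region is an absolute retract.

The shapes are built in Section~\ref{sec:construction}, and the idea is as follows. Digging a well in a flat surface adds one bar to the barcode of the complement. If wells are dug at the corners of a trench, they add their own bars and also have a side effect: two bars are replaced by their concatenation. We surround a given well by infinitely many trenches, one group for each dyadic subinterval of its depth, so that the side effects add up to minus the bar of the well. The wells in these trenches are then hidden in the same way, and so on.

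Section~\ref{sec:barcodes} computes the barcodes and proves the main theorem. Section~\ref{sec:polyhedra} treats polyhedra.

\subsection{Relation to splitting theorems and to other non-uniqueness results}

Our starting point is the idea behind \cite[Section 4.2]{TRM}. The sublevel sets of a height function on the ambient space are acyclic, so the Mayer--Vietoris sequence ties together the persistence of the regions on the two sides of a boundary, and expresses barcodes as direct sums. A form of this splitting was obtained earlier by Edelsbrunner and Kerber from Alexander duality \cite{EK}. In \cite{TRM} it is used to compute the XPHT of a planar region from connected components of subsets of its boundary. We likewise reduce the comparison of our shapes to connected components of a thin set, and use the result for the opposite purpose. A direct sum does not remember which piece supplied which bar, so a bar of one piece can be paid for by other pieces.

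The closest negative result we know is due to Berkouk \cite{Berkouk}. He showed that a pseudo-metric on constructible functions which is controlled by the convolution distance of sheaves cannot separate compactly supported functions with the same Euler integral. His proof slices a convex set into thin layers and takes the direct sum of their sheaves. Our dyadic subdivision is in the same spirit. However, his sheaves are not sheaves of subsets, and slicing changes their barcodes. The work here is to realise the slicing inside actual sets with no change of barcode. In a different direction, Gutzeit, Kistler, Ophelders and Schenfisch \cite{GKOS} study graphs with collinear vertices that cannot be reconstructed from verbose diagrams. Those graphs have overlapping edges, and the question there concerns the edge set and not the underlying subset of the plane. Our final cancellation is a version of the Eilenberg swindle.

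\section{The Persistent Homology Transform of absolute retracts}
\label{sec:pht}

\subsection{Background}

A compact set $A\subset\R^n$ is an \emph{absolute neighbourhood retract} (ANR) if it is a retract of one of its neighbourhoods, and an \emph{absolute retract} (AR) if it is a retract of $\R^n$. Compact polyhedra are ANRs, contractible ANRs are ARs, and retracts of ARs are ARs \cite{Borsuk}. We will also use the following criterion.

\begin{theorem}[Hanner \cite{Hanner}]\label{thm:hanner}
Let $X$ be a compact metric space. Suppose that for every $\epsilon>0$ there are a compact polyhedron $Y$ and maps $X\to Y\to X$ whose composite is homotopic to the identity by a homotopy with tracks of diameter at most $\epsilon$. Then $X$ is an ANR.
\end{theorem}

Fix a field $\F$ of coefficients. We write $H^k$ for \v{C}ech cohomology of compact sets and $H_k$ for singular homology. For $v\in S^{n-1}$ put $h_v(x)=\langle x,v\rangle$, and let $A_{\leq t}$ and $A_{\geq t}$ be the sublevel and superlevel sets of $h_v$ on $A$.

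\begin{definition}
The \emph{PHT} of a compact set $A$ assigns to each $v$ and $k$ the isomorphism class of the persistence module $t\mapsto H^k(A_{\leq t})$. The \emph{XPHT} assigns the class of the extended module \cite{CEH,TRM}, which consists of the spaces $H^k(A_{\leq t})$ for increasing $t$ followed by the spaces $H^k(A,A_{\geq t})$ for decreasing $t$. All maps are induced by inclusions.
\end{definition}

Recall that a module is \emph{q-tame} if its transition maps between distinct parameters have finite rank. Such a module has a persistence diagram, determined by these ranks \cite{CSGO}. The next standard observation shows that the choice of homology theory does not affect the diagrams.

\begin{lemma}\label{lem:qtame}
If $A$ is a compact ANR then the modules $H^k(A_{\leq t})$ and $H_k(A_{\leq t})$ are q-tame and have the same persistence diagram.
\end{lemma}

\begin{proof}
Let $s<s'<t'<t$. A retraction onto $A$ maps a small compact polyhedral neighbourhood $N$ of $A_{\leq s}$ into $A_{\leq s'}$, and a similar neighbourhood $N'$ of $A_{\leq t'}$ into $A_{\leq t}$. So the inclusion $A_{\leq s}\subset A_{\leq t}$ factors as
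\[
A_{\leq s}\to N\to A_{\leq s'}\to A_{\leq t'}\to N'\to A_{\leq t}.
\]
The rank of $N\to N'$ is finite and is the same in both theories. Hence the rank at $(s,t)$ in either theory is finite and at most the rank at $(s',t')$ in the other. The two rank functions therefore agree at their points of continuity, and define the same diagram.
\end{proof}

\subsection{Passing to the complement}

For an open set $U\subset\R^n$ we write $U_t=U\cap V_t$, where $V_t$ is the open half-space $\{h_v<t\}$. We use the convention that $\rH^{-1}(\emptyset)=\F$.

\begin{proposition}\label{prop:complement}
Let $A\subset\R^n$ be compact and contractible, and let $U=\R^n\setminus A$. For all $k\geq-1$ there are isomorphisms, natural in $t$,
\[
\rH^k(A_{\geq t})\cong \rH_{n-2-k}(U_t).
\]
\end{proposition}

\begin{proof}
Regard $\R^n$ as a subset of $S^n$. Alexander duality gives isomorphisms $\rH^k(K)\cong\rH_{n-1-k}(S^n\setminus K)$ for compact $K\subset\R^n$, natural under inclusions \cite[Section VIII.8]{Dold}. In particular $S^n\setminus A$ is acyclic. Now $S^n\setminus A_{\geq t}$ is the union of the acyclic open sets $S^n\setminus A$ and $V_t$, whose intersection is $U_t$. The Mayer--Vietoris boundary map is thus a natural isomorphism from $\rH_{n-1-k}(S^n\setminus A_{\geq t})$ to $\rH_{n-2-k}(U_t)$.
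\end{proof}

\begin{corollary}\label{cor:complement}
For a contractible compact set $A$, the isomorphism classes of the modules $t\mapsto\rH_j(U_t)$, for all $j$ and $v$, determine both the PHT and the XPHT.
\end{corollary}

\begin{proof}
Sublevel sets for $v$ are superlevel sets for $-v$, so these modules determine the reduced cohomology modules of both filtrations. Degree $-1$ gives the minimum and maximum of $h_v$ on $A$. A point where $h_v$ is minimal lies in every nonempty sublevel set. This splits $H^0(A_{\leq t})$ naturally into the reduced module and one interval beginning at the minimum, which gives the PHT.

Since $A$ is acyclic, $H^k(A,A_{\geq t})\cong\rH^{k-1}(A_{\geq t})$ naturally in $t$. For $k\geq1$ the extended module passes through $H^k(A)=0$, so it is the direct sum of its two halves. For $k=0$ it is the direct sum of the reduced sublevel module and one essential interval, running from the minimum to the maximum.
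\end{proof}

\section{Terrains}
\label{sec:terrain}

Let $B=[-1,2]^2$. We write points of $\R^7$ as $(x,z)$, with $x=(x_1,x_2,x_3)\in(\R^2)^3$ and $z\in\R$.

\begin{definition}
The \emph{terrain} of an upper semicontinuous function $F:B^3\to[0,1]$ is
\[
T(F)=\{(x,z): x\in B^3,\ -1\leq z\leq F(x)\}.
\]
\end{definition}

A terrain is compact. It is contractible, since it can be pushed down onto its bottom face.

\subsection{Digging}

\begin{lemma}\label{lem:dig}
Let $G_1,G_2,\ldots\subset B^3$ be pairwise disjoint, each a finite union of interiors of six-dimensional convex polytopes. Suppose that $F$ is upper semicontinuous and equals a constant $b_i$ on $G_i$. Let $0\leq c_i<b_i$ with $b_i-c_i\to0$. Define $F'$ to be $c_i$ on $G_i$ and $F$ elsewhere. Then $F'$ is upper semicontinuous and $T(F')$ is a retract of $T(F)$.
\end{lemma}

\begin{proof}
We obtain $T(F')$ from $T(F)$ by removing the open sets $G_i\times(c_i,\infty)$, so $F'$ is upper semicontinuous. The boundary $\partial G_i$ meets none of the sets $G_j$, and so $F'=F\geq b_i$ on $\partial G_i$.

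Triangulate $\overline{G_i}$ with mesh at most $b_i-c_i$ and with $\partial G_i$ as a subcomplex. Collapse the prisms over the simplices not in $\partial G_i$ from their top faces, in order of decreasing dimension. This retracts $\overline{G_i}\times[c_i,b_i]$ onto
\[
(\overline{G_i}\times\{c_i\})\cup(\partial G_i\times[c_i,b_i])\subset T(F').
\]
Each point stays in the prism over any closed simplex above which it started, so it moves by at most $2(b_i-c_i)$.

Let $R_N$ be given by these retractions on the first $N$ prisms and by the identity on the rest of $T(F)$. Each $R_N$ is continuous, and the sequence converges uniformly. Its limit is a retraction onto $T(F')$.
\end{proof}

\subsection{Trees of cells}

We next need a terrain with infinitely many flat regions at prescribed heights. We build it from a planar pattern.

\begin{definition}
A \emph{cell} is a closed segment or closed parallelogram $C\subset\R^2$, together with a \emph{level} $\ell(C)\in(0,1]$. A \emph{tree of cells} is a sequence $C_0,C_1,\ldots$, where $C_0=[0,1]^2$ has level $1$ and for each $j\geq1$:
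\begin{itemize}
\item $C_j$ meets $K_{j-1}=C_0\cup\dots\cup C_{j-1}$ in a single point $p_j$;
\item some earlier cell containing $p_j$ has level at least $\ell(C_j)$.
\end{itemize}
\end{definition}

Two cells of a tree share at most one point. In particular an interior point of a parallelogram lies in no other cell.

Let $r_j:K_j\to K_{j-1}$ be the retraction sending $C_j$ to $p_j$. By uniform continuity we can choose $\delta_j\in(0,1]$, depending only on $C_0,\ldots,C_j$, so that points of $K_j$ at distance at most $2\delta_j$ have images at distance at most $2^{-j}$ in each $K_i$ with $i\leq j$. We call the tree \emph{thin} if
\[
\diam C_l\leq 2^{-l}\min\{\delta_0,\ldots,\delta_{l-1}\}\qquad\text{for all }l\geq1 .
\]
Thinness only asks that each new cell be small enough compared with those already present. A thin tree lies in $B$.

For $y\in B$ let $\lambda_j(y)$ be the largest level of a cell $C_i\ni y$ with $i\leq j$, or $0$ if there is none. Put
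\[
X_j=T\big(x\mapsto\med(\lambda_j(x_1),\lambda_j(x_2),\lambda_j(x_3))\big).
\]
The sets $X_j$ form an increasing sequence of compact polyhedra.

\begin{proposition}\label{prop:tree}
For every infinite thin tree there is an upper semicontinuous function $\lambda:B\to[0,1]$, equal to $\ell(C)$ on the interior of each parallelogram $C$ of the tree, with the following property. If
\[
F_0(x)=\med(\lambda(x_1),\lambda(x_2),\lambda(x_3)),
\]
then $T(F_0)$ is an AR containing every $X_j$. Moreover, for each $j$ there is a homotopy of $T(F_0)$ from the identity to a map into $X_j$ which moves points by at most $2^{1-j}$ and preserves $X_i$ for all $i\geq j$.
\end{proposition}

\begin{proof}
We first embed the inverse limit of the $K_j$ in the plane, by the method of Anderson and Choquet \cite{AC}. A point of the inverse limit is a sequence $(y_j)$ with $r_j(y_j)=y_{j-1}$. Since $|y_j-y_{j-1}|\leq\diam C_j$, the map $(y_j)\mapsto\lim y_j$ is defined and continuous. If $(y_j)$ and $(y_j')$ have the same limit, then thinness gives $|y_j-y'_j|\leq2\delta_j$ for all $j$. Hence $|y_i-y_i'|\leq2^{-j}$ for all $i\leq j$, and the sequences coincide. The map is therefore a homeomorphism onto a compact set $K\subset B$ containing every $K_j$. Its inverse gives continuous retractions $\rho_j:K\to K_j$ with $|\rho_j(y)-y|\leq2^{-j}$.

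The condition on levels gives $\lambda_j=\lambda_{j-1}$ on $K_{j-1}$ and $\lambda_{j-1}\circ r_j\geq\lambda_j$ on $K_j$. Define $\lambda=\inf_j\lambda_j\circ\rho_j$ on $K$, and $\lambda=0$ on $B\setminus K$. This function is upper semicontinuous and agrees with $\lambda_j$ on $K_j$. So it has the stated values on parallelograms, and $X_j\subset T(F_0)$.

Fix $j$. For $y\in K$ let $H(y,0)=y$, and for $\tau\in[2^{-m-1},2^{-m}]$ with $m\geq0$ let $H(y,\tau)$ move linearly from $\rho_{j+m+1}(y)$ to $\rho_{j+m}(y)$. Then $H$ is continuous and $|H(y,\tau)-y|\leq2^{-j}$. We claim that
\begin{equation}\label{eq:monotone}
\lambda(H(y,\tau))\geq\lambda(y).
\end{equation}
This holds at each point $\rho_l(y)$, by the definition of $\lambda$. If $\rho_l(y)\neq\rho_{l-1}(y)$, then $\rho_l(y)\in C_l\setminus K_{l-1}$ and the segment between the two points lies in $C_l$. On that cell $\lambda\geq\ell(C_l)=\lambda_l(\rho_l(y))\geq\lambda(y)$, which proves the claim.

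By the Tietze theorem the displacement $H(y,\tau)-y$ extends to a map from $B\times[0,1]$ to the closed disc of radius $2^{-j}$, vanishing at $\tau=0$. Add $y$ and project to the nearest point of $B$. This extends $H$ to a homotopy of $B$ with the same bound on displacement. Inequality \eqref{eq:monotone} persists because $\lambda=0$ off $K$. For the same reason $\lambda_j(H(y,1))\geq\lambda(y)$ for all $y\in B$. For $i\geq j$ the homotopy preserves $K_i$, so \eqref{eq:monotone} also holds with $\lambda_i$ in place of $\lambda$.

The median is monotone in each argument. So applying $H$ to $x_1$, $x_2$ and $x_3$, while fixing $z$, gives the required homotopy of $T(F_0)$. By Theorem~\ref{thm:hanner} the contractible set $T(F_0)$ is an ANR, and hence an AR.
\end{proof}

The median is useful because two equal arguments determine it. If $x_2$ and $x_3$ are interior to parallelograms of level $b$, then $F_0(x)=b$ for every $x_1\in B$.

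\section{Construction of the shapes}
\label{sec:construction}

\subsection{Caps and corner cells}

Suppose that a finite thin tree has been built, and that $\sigma$ is one of its parallelograms, of level at least $b$. Let $e_1,\ldots,e_4$ be the sides of $\sigma$ in cyclic order. For each $i$ in turn, choose a point $y_i$ in the relative interior of $e_i$ that lies in no other cell. Add to the tree a short segment $[y_i,q_i]$ of level $b$, pointing out of $\sigma$ and perpendicular to $e_i$. Let $\Delta_i$ be the triangle spanned by $e_i$ and $q_i$, and set
\[
Q^1=\sigma\cup\Delta_1\cup\Delta_3,\qquad Q^2=\sigma\cup\Delta_2\cup\Delta_4,\qquad Q^3=Q^1\cup Q^2 .
\]
If the segments are short enough then the tree remains thin, the three sets $Q^i$ are convex polygons, and $Q^1\cap Q^2=\sigma$. We call this step \emph{capping $\sigma$ at level $b$}; see Figure~\ref{fig:gadget}. The triangles are not cells, and they are allowed to overlap other cells.

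\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0,0)--(1,-0.4)--(2,0)--(2,2)--(1,2.4)--(0,2)--cycle;
\draw (0,0) rectangle (2,2);
\draw[dashed] (0,0)--(1,-0.4)--(2,0)--(2.4,1)--(2,2)--(1,2.4)--(0,2)--(-0.4,1)--cycle;
\draw[thick] (1,0)--(1,-0.4) (2,1)--(2.4,1) (1,2)--(1,2.4) (0,1)--(-0.4,1);
\node at (1,1) {$\sigma$};
\begin{scope}[xshift=4.2cm]
\filldraw[fill=gray!25] (0,-0.4)--(0,2)--(0.5,2)--(0.5,0.4)--(1.3,0.4)--(1.3,1.2)--(3.7,1.2)--(3.7,0.4)--(4.5,0.4)--(4.5,2)--(5,2)--(5,-0.4)--cycle;
\draw[dashed] (0.5,2)--(4.5,2);
\node[right] at (5,2) {$b$};
\node[right] at (5,1.2) {$c$};
\node[right] at (5,0.4) {$a$};
\end{scope}
\end{tikzpicture}
\caption{Left: a capped parallelogram, with $Q^1$ shaded and the boundary of $Q^3$ dashed. Right: schematic section of a trench with two of its wells dug. The dashed line is the lid.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:corner}
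Suppose $\sigma$ has been capped at level $b$, and finitely many further cells have been added. Let $p$ be a vertex of $Q\in\{Q^1,Q^2,Q^3\}$. Then the thin tree can be extended by a parallelogram of level $b$ which is contained in $Q$ and has $p$ as a vertex.
\end{lemma}

\begin{proof}
The point $p$ is a vertex of some triangle $\Delta_i\subset Q$. The finitely many cells through $p$ have closed tangent cones at $p$, and any two of these cones meet only at the origin.

If $p$ is a vertex of $\sigma$, let $C=\sigma$ and let $d$ be the direction from $p$ along $e_i$. If $p=q_i$, let $C=[y_i,q_i]$ and let $d$ be the direction from $p$ towards $y_i$. In both cases $d$ lies in the tangent cone of $C$, so directions near $d$ lie in the cone of no other cell. Among them is an open sector of directions that point into $\Delta_i$ and not into $C$. A small parallelogram spanned at $p$ by two directions of this sector meets the tree only at $p$. The condition on levels holds because $\ell(C)\geq b$.
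\end{proof}

We call such a parallelogram a \emph{corner cell} of $Q$ at $p$.

\subsection{Trenches and wells}

A \emph{dyadic interval} is an interval $[m2^{-k},(m+1)2^{-k}]\subset[0,1]$ with $k,m$ non-negative integers. For $I=[a,b]$ with midpoint $c$ we write $I^-=[a,c]$ and $I^+=[c,b]$.

\begin{definition}
A \emph{well} $\theta$ consists of a dyadic interval $J_\theta$, a sign $\sgn\theta=\pm1$, and a \emph{base}
\[
S_\theta=\Int\sigma_1\times\Int\sigma_2\times\Int\sigma_3\subset\R^6,
\]
where the $\sigma_j$ are parallelograms of the tree with levels at least $\max J_\theta$.
\end{definition}

Given a well $\theta$ and a dyadic interval $I=[a,b]\subset J_\theta$, the \emph{operation} $(\theta,I)$ proceeds as follows. Cap each of $\sigma_1,\sigma_2,\sigma_3$ at level $b$, doing this three times even if the parallelograms coincide. This gives polygons $Q_j^1,Q_j^2,Q_j^3$ for $j=1,2,3$. Put $\kappa(1)=\kappa(2)=1$ and $\kappa(3)=-1$.

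For each of the $27$ triples $(i_1,i_2,i_3)\in\{1,2,3\}^3$ we create a \emph{trench} $g$. Write $Q_j=Q_j^{i_j}$. For each $j$, add a new corner cell of level $b$ at every vertex of $Q_j$, and let $E_j$ be the union of the interiors of these new cells. The trench has \emph{hull} $Q_g=Q_1\times Q_2\times Q_3$, interval $I_g=I$, sign
\begin{equation}\label{eq:sign}
\sgn g=-\sgn\theta\cdot\kappa(i_1)\kappa(i_2)\kappa(i_3),
\end{equation}
and \emph{base}
\[
G_g=(\Int Q_1\times E_2\times E_3)\cup(E_1\times\Int Q_2\times E_3)\cup(E_1\times E_2\times\Int Q_3).
\]
Finally, for each vertex $(p_1,p_2,p_3)$ of $Q_g$ we create a well. Its base is the product of the interiors of the three new corner cells at $p_1,p_2,p_3$, its interval is $I^-$, and its sign is $\sgn g$. We call these the \emph{wells of $g$}. Their bases are disjoint subsets of $G_g$.

\subsection{The shapes}

We start with the tree consisting of $C_0$, and proceed in stages $k=0,1,2,\ldots$. Stage $k$ has two steps.
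\begin{enumerate}
\item Create a well called the $k$th \emph{root}, with interval $[0,2^{-k}]$, sign $+1$ and base $(\Int\sigma)^3$. For $k=0$ take $\sigma=C_0$. For $k\geq1$ let $\sigma$ be a new small parallelogram of level $2^{-k}$, attached to $C_0$ at a boundary point lying in no other cell.
\item Perform the operation $(\theta,I)$ for every well $\theta$ now present and every dyadic interval $I\subset J_\theta$ of length $2^{-k}$.
\end{enumerate}

Each stage is finite, and the wells made in its second step have intervals of length $2^{-k-1}$. So for every well $\theta$ and every dyadic $I\subset J_\theta$, the operation $(\theta,I)$ is performed exactly once. Every trench and well descends from a unique root, and we call the $k$th root with its descendants the \emph{$k$th family}. Let $F_0$ be the function given by Proposition~\ref{prop:tree} for the resulting infinite thin tree.

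\begin{lemma}\label{lem:disjoint}
The bases of the trenches and of the roots are pairwise disjoint. Let $x$ lie in one of these bases, and let $b$ be the top of the corresponding interval. Then there is a two-dimensional plane $\Pi\subset\R^6$ through $x$ such that $F_0=b$ on $\Pi\cap B^3$.
\end{lemma}

\begin{proof}
At least two of the three coordinates of $x$ are interior to parallelograms created for that trench or root. These parallelograms have level $b$, so we obtain $\Pi$ by varying the remaining coordinate. If $x$ lay in two bases, then one of its three coordinates would be interior to two different cells, which is impossible.
\end{proof}

This lemma is the reason for using three planar factors, and hence for the dimension seven.

Let $F_*$ be obtained from $F_0$ by lowering it, on each base $G_g$, to the midpoint of $I_g$. Then $F_*=\max J_\theta$ on the base of every well $\theta$, including the roots, and these bases are pairwise disjoint.

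\begin{definition}
Let $\eta=(\eta_0,\eta_1,\ldots)$ be a sequence of signs. A well $\theta$ of the $k$th family is \emph{dug} if $\sgn\theta=\eta_k$. Let $F_\eta$ be obtained from $F_*$ by lowering it to $\min J_\theta$ on the base of each dug well $\theta$. Our shapes are the terrains
\[
A_\eta=T(F_\eta)\subset\R^7 .
\]
\end{definition}

\begin{proposition}\label{prop:AR}
The sets $A_\eta$ are pairwise distinct compact ARs. If $\eta_0=-1$ then $A_\eta$ contains $[0,1]^7$, and if $\eta_0=+1$ it is disjoint from $(0,1)^7$.
\end{proposition}

\begin{proof}
Only finitely many trenches and wells have intervals longer than a given positive number. Two applications of Lemma~\ref{lem:dig} show that $A_\eta$ is a retract of the AR $T(F_0)$. On the base of the $k$th root, $F_\eta$ equals $0$ if $\eta_k=+1$ and $2^{-k}$ otherwise. This gives the remaining claims.
\end{proof}

\section{The barcodes of the shapes}
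\label{sec:barcodes}

Fix a direction $v=(v_1,\ldots,v_7)$. Let $U^0\subset U^*\subset U^\eta$ be the complements in $\R^7$ of $T(F_0)$, $T(F_*)$ and $A_\eta$. By Corollary~\ref{cor:complement} we need to show that the modules $\rH_j(U^\eta_t)$ do not depend on $\eta$.

\subsection{Reduction to connected components}

\begin{lemma}\label{lem:higher}
The inclusion $U^*_t\subset U^\eta_t$ induces an isomorphism on $H_j$ for all $j\geq1$. If $v_7\leq0$ it does so for $j=0$ as well.
\end{lemma}

\begin{proof}
The set $U^\eta$ is the union of $U^*$ and the disjoint open sets $W_\theta=S_\theta\times(\min J_\theta,\infty)$, taken over the dug wells. Each $W_\theta$ meets $U^*$ in $W'_\theta=S_\theta\times(\max J_\theta,\infty)$. By excision,
\[
H_j(U^\eta_t,U^*_t)\cong\bigoplus_\theta H_j(W_\theta\cap V_t,\,W'_\theta\cap V_t).
\]
These are pairs of convex sets, so the groups vanish for $j\geq1$. If $v_7\leq0$, then $W'_\theta$ meets $V_t$ whenever $W_\theta$ does, and the groups also vanish for $j=0$. Now use the exact sequence of the pair.
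\end{proof}

It remains to treat $\rH_0$ when $v_7>0$. After rescaling $t$ we may take the height function to be $h(x,z)=w(x)+z$, where $w(x)=w_1(x_1)+w_2(x_2)+w_3(x_3)$ is linear.

Let $G$ be the base of a trench or of a dug root, and let $b$ be the top of its interval. The corresponding \emph{pit} is
\[
P=\{(x,z):x\in G,\ F_\eta(x)<z\leq b\},
\]
and its \emph{lid} is $G\times\{b\}$. The set $U^\eta$ is the disjoint union of $U^0$ and the pits. Let $M_P(t)$ be the vector space whose basis is the set of components of $P\cap V_t$ that miss the lid. The transition maps send a component to the component containing it, or to zero if that one meets the lid.

\begin{proposition}\label{prop:split}
There is an isomorphism of persistence modules
\[
\rH_0(U^\eta_t)\cong\rH_0(U^0_t)\oplus\bigoplus_P M_P(t).
\]
\end{proposition}

\begin{proof}
Each of $U^\eta_t$ and $U^0_t$ is a half-space with a bounded set removed, so it has exactly one unbounded component. Its reduced homology in degree zero has the bounded components as a basis. A basis element is mapped to the component containing it, or to zero if that component is unbounded. So it suffices to identify the bounded components of $U^\eta_t$.

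A pit $P$ with its lid removed is open. Also $P$ is closed in $U^\eta$, because $F_\eta=F_0\geq b$ on $\partial G$.

Suppose that a point of the lid lies in $V_t$, and let $(x,z)$ be a nearby point of $U^0$. Then $x\in G$ and $z>b$. With $\Pi$ as in Lemma~\ref{lem:disjoint}, the whole plane $\Pi\times\{z\}$ lies in $U^0$. It contains a ray from $(x,z)$ along which $h$ does not increase. Hence $(x,z)$ lies in the unbounded component of $U^0_t$, and the lid point lies in the unbounded component of $U^\eta_t$.

A bounded component of $U^\eta_t$ therefore meets no lid. Its intersection with each pit is open and closed in it, so it lies either in one pit or in $U^0$.

Conversely, a component of $P\cap V_t$ that misses the lid is open and closed in $U^\eta_t$. A bounded component $D$ of $U^0_t$ is open, and it is also closed in $U^\eta_t$. Indeed, a limit point of $D$ in $U^\eta_t\setminus U^0$ would lie on a lid, and we have just seen that the points of $U^0$ near a lid point belong to the unbounded component. This identifies the bases, compatibly with the transition maps.
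\end{proof}

\subsection{The bars of one pit}

For a bounded set $Z\subset\R^6$ put $\mu(Z)=\inf_Z w$. For an interval $I=[a,b]$ define the bar
\[
\langle Z,I\rangle=\big(\mu(Z)+a,\ \mu(Z)+b\big].
\]
The pit of a dug root $\theta$ is convex, so its module has the single bar $\langle S_\theta,J_\theta\rangle$.

For a trench $g$, each vertex of the hull lies in the closure of the base of one of its wells. Therefore
\begin{equation}\label{eq:min}
\mu(Q_g)=\mu(G_g)=\min\{\mu(S_\theta):\theta\text{ a well of }g\}.
\end{equation}
The base of a trench is only a thin part of its hull, but connected components cannot tell the two apart.

\begin{lemma}\label{lem:connected}
For every $\tau>\mu(Q_g)$ the set $G_g\cap\{w<\tau\}$ is path connected.
\end{lemma}

\begin{proof}
For each $j$ choose a vertex of $Q_j$ minimising $w_j$, and let $f_j\subset E_j$ be the interior of the corner cell at that vertex. We join an arbitrary point $x\in G_g\cap\{w<\tau\}$ to the convex set $(f_1\times f_2\times f_3)\cap\{w<\tau\}$.

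By symmetry assume that $x_2\in E_2$ and $x_3\in E_3$. Choose $y_j\in f_j$ with
\[
w_j(y_j)<w_j(x_j)+\tfrac13(\tau-w(x)).
\]
Move $x_1$ linearly to $y_1$, then $x_2$ to $y_2$, and then $x_3$ to $y_3$. During each move the moving coordinate stays in the interior of its polygon, and the other two lie in their sets $E_j$. So the path stays in $G_g$, and $w<\tau$ along it.
\end{proof}

The wells of a trench all have the same sign, so either all of them are dug or none is.

\begin{proposition}\label{prop:trench}
Let $P$ be the pit of a trench $g$, and write $Q=Q_g$ and $I=I_g$. Let $\theta_0$ be a well of $g$ attaining the minimum in \eqref{eq:min}. Then $M_P$ is a direct sum of interval modules.
\begin{itemize}
\item If the wells of $g$ are not dug, its only bar is $\langle Q,I^+\rangle$.
\item If they are dug, its bars are $\langle Q,I\rangle$ and one bar $\langle S_\theta,I^-\rangle$ for each well $\theta\neq\theta_0$ of $g$.
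\end{itemize}
\end{proposition}

\begin{proof}
Write $I=[a,b]$, with midpoint $c$, and $m=\mu(Q)$. Consider $D_t=(G_g\times(c,b])\cap V_t$. This set is nonempty exactly when $t>m+c$, and it meets the lid exactly when $t>m+b$. It is path connected, since we can lower any two of its points to a common height $z>c$ and apply Lemma~\ref{lem:connected} with $\tau=t-z$. This proves the first case.

In the second case $P\cap V_t$ is the union of $D_t$ and the convex sets $(S_\theta\times(a,c])\cap V_t$. Such a set is nonempty when $t>\mu(S_\theta)+a$. It is a component by itself while $t\leq\mu(S_\theta)+c$, and afterwards it is joined to $D_t$. For $t>\mu(S_\theta)+a$, let $[\theta]\in M_P(t)$ be the class of the component containing it, or zero if that component meets the lid. These classes are preserved by the transition maps.

The class $[\theta_0]$ is defined and nonzero exactly for $t\in\langle Q,I\rangle$. For $\theta\neq\theta_0$, the class $[\theta]-[\theta_0]$ is defined and nonzero exactly for $t\in\langle S_\theta,I^-\rangle$. Once $D_t$ is nonempty its component is the one represented by $[\theta_0]$. So at each $t$ these nonzero classes form a basis of $M_P(t)$, which gives the decomposition.
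\end{proof}

We will compare barcodes as formal integer combinations of intervals. Set
\[
\cut(Z,I)=\langle Z,I\rangle-\langle Z,I^-\rangle-\langle Z,I^+\rangle .
\]
Since $\langle S_{\theta_0},I^-\rangle=\langle Q,I^-\rangle$, Proposition~\ref{prop:trench} says that digging the wells of $g$ changes the barcode by
\begin{equation}\label{eq:change}
\cut(Q_g,I_g)+\sum_{\theta\text{ a well of }g}\langle S_\theta,J_\theta\rangle .
\end{equation}

\subsection{Cancellation}

The next lemma is the classical valuation property of support functions (see \cite{Schneider}), applied in each factor.

\begin{lemma}\label{lem:valuation}
Summing over the $27$ trenches created by the operation $(\theta,I)$,
\[
\sum_g\sgn g\cdot\cut(Q_g,I)=-\sgn\theta\cdot\cut(S_\theta,I).
\]
\end{lemma}

\begin{proof}
Consider one factor, with parallelogram $\sigma$ and polygons $Q^1,Q^2,Q^3$. Let $m_0,m_1,m_2,m_3$ be the minima of $w_j$ on these four sets. Since $Q^3=Q^1\cup Q^2$ we have $m_3=\min(m_1,m_2)$. The convex set $Q^3\cap\{w_j\leq\max(m_1,m_2)\}$ is covered by the closed sets $Q^1$ and $Q^2$ and meets both, so it meets $Q^1\cap Q^2=\sigma$. Thus $m_0=\max(m_1,m_2)$.

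It follows that $\sum_{i=1}^3\kappa(i)\phi(m_i)=\phi(m_0)$ for any function $\phi$ from $\R$ to an abelian group. Now $\cut(Z,I)$ depends only on $\mu(Z)$, and $\mu$ of a product is the sum of the three planar minima. Apply the identity in each factor in turn and use \eqref{eq:sign}.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq7$ there are continuum many distinct compact absolute retracts in $\R^n$ which, over every field, have the same PHT and the same XPHT. For $n=7$ the sets $A_\eta$ form such a collection.
\end{theorem}

\begin{proof}
First let $n=7$. By Proposition~\ref{prop:AR}, Corollary~\ref{cor:complement}, Lemma~\ref{lem:higher} and Proposition~\ref{prop:split}, it suffices to show that $\bigoplus_P M_P$ is independent of $\eta$ when $v_7>0$. This module is a direct sum of interval modules, so we only need to compare its bars. The bars coming from the $k$th family depend only on $\eta_k$. Let $\mathcal B^+$ and $\mathcal B^-$ be their formal sums for $\eta_k=+1$ and $\eta_k=-1$.

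In the following, all sums run over the $k$th family. A given interval occurs in only finitely many terms, because only finitely many wells, trenches and operations have intervals of a given length. So the sums may be rearranged freely.

The root is dug when $\eta_k=+1$, and the wells of a trench $g$ are dug when $\eta_k=\sgn g$. Every well other than the root belongs to exactly one trench and has the sign of that trench. By \eqref{eq:change} and then Lemma~\ref{lem:valuation},
\begin{align}
\mathcal B^+-\mathcal B^-
&=\sum_\theta\sgn\theta\cdot\langle S_\theta,J_\theta\rangle+\sum_g\sgn g\cdot\cut(Q_g,I_g)\notag\\
&=\sum_\theta\sgn\theta\cdot\Big(\langle S_\theta,J_\theta\rangle-\sum_{I\subset J_\theta}\cut(S_\theta,I)\Big),\label{eq:telescope}
\end{align}
where $I$ runs over the dyadic subintervals of $J_\theta$. Each such interval other than $J_\theta$ is a half of exactly one other. Its bar therefore appears once with each sign in the inner sum, and that sum equals $\langle S_\theta,J_\theta\rangle$. Hence $\mathcal B^+=\mathcal B^-$.

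For $n>7$, include $\R^7$ in $\R^n$. A height function on $\R^n$ restricts to a non-negative multiple of a height function on $\R^7$. A positive multiple only reparametrises the modules. If the multiple is zero, then every sublevel and superlevel set is empty or is the whole contractible set $A_\eta$.
\end{proof}

By Lemma~\ref{lem:qtame} the persistence diagrams of the sets $A_\eta$ also agree in singular homology.

\begin{remark}
There is no conflict with the inversion formula used in \cite{CMT,GLM}. A cut has Euler curve zero, since it compares a bar with its two halves. A finite sum of cuts therefore never equals a bar. The inner sum in \eqref{eq:telescope} does equal a bar, because the remainder consists of ever shorter bars and disappears in the limit. Barcodes survive this limit and Euler curves do not.
\end{remark}

\section{Application to polyhedra}
\label{sec:polyhedra}

Call a collection of sets \emph{uniformly locally contractible} if for every $\epsilon>0$ there is $\delta>0$ with the following property: in each member of the collection, every subset of diameter at most $\delta$ can be contracted within a subset of diameter at most $\epsilon$. This condition excludes small handles, small voids and narrow gaps, but places no bound on curvature.

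\begin{theorem}\label{thm:polyhedra}
There is a uniformly locally contractible collection of compact contractible polyhedra $Y_k^+,Y_k^-\subset[-1,2]^7$, for $k\geq0$, such that:
\begin{enumerate}
\item $Y_k^-$ contains $[0,1]^7$, while $Y_k^+$ is disjoint from $(0,1)^7$;
\item in every direction and every degree, the barcodes of $Y_k^+$ and $Y_k^-$ coincide once the bars of length at most $2^{-k-1}$ are discarded.
\end{enumerate}
\end{theorem}

\begin{proof}
Stop the construction after stage $k$, and let $C_j$ be the last cell added. Start from $X_j$ in place of $T(F_0)$ and lower the trenches created so far. Then dig those wells created so far whose sign is $+1$ to obtain $Y_k^+$, or those whose sign is $-1$ to obtain $Y_k^-$. These sets are polyhedral terrains, and they satisfy the first assertion as in Proposition~\ref{prop:AR}.

Lemma~\ref{lem:disjoint} and the arguments of Section~\ref{sec:barcodes} apply unchanged, except that the inner sum in \eqref{eq:telescope} now runs over intervals of length at least $2^{-k}$. The bracket then equals the sum of the bars $\langle S_\theta,I\rangle$ over the dyadic intervals $I\subset J_\theta$ of length $2^{-k-1}$. Undoing the rescaling multiplies lengths by $v_7\leq1$. Proposition~\ref{prop:complement} now gives the second assertion, since the two polyhedra have the same extreme heights by Lemma~\ref{lem:higher}.

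Next we show that the polyhedra $X_j$ are uniformly locally contractible. Given $\epsilon$, choose $i$ with $2^{1-i}\leq\epsilon$, and let $e:T(F_0)\to X_i$ be the end of the corresponding homotopy in Proposition~\ref{prop:tree}. The map $e$ is uniformly continuous and $X_i$ is a compact polyhedron. So there is $\delta\leq\epsilon$ such that, for any $Z\subset T(F_0)$ of diameter at most $\delta$, the set $e(Z)$ contracts within a subset of $X_i$ of diameter at most $\epsilon$. If $Z\subset X_j$ with $j\geq i$, then the homotopy followed by this contraction stays in $X_j$, within a set of diameter at most $5\epsilon$. The finitely many polyhedra $X_j$ with $j<i$ are handled by decreasing $\delta$.

Finally, list the trenches and the dug wells in order of creation when applying Lemma~\ref{lem:dig}. The retraction of $X_j$ onto $Y_k^\pm$ is a composite of restrictions of two of the maps $R_N$ from that lemma, one defined on $T(F_0)$ and one on $T(F_*)$. (The intermediate polyhedron lies in $T(F_*)$, because $X_j$ has height $0$ over the bases of later trenches.) The maps $R_N$ form uniformly convergent sequences on compact spaces, so these retractions are equicontinuous as $k$ varies. A small subset of $Y_k^\pm$ can therefore be contracted in $X_j$ and the contraction retracted to $Y_k^\pm$, with bounds independent of $k$.
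\end{proof}

\begin{corollary}
On this collection, the Hausdorff distance is not bounded by any function of the distance between transforms that tends to zero at zero. This holds even if the latter distance is the supremum of the bottleneck distances over all directions and degrees.
\end{corollary}

\begin{proof}
The Hausdorff distance between $Y_k^+$ and $Y_k^-$ is at least $1/2$. Matching the long bars exactly and leaving the others unmatched shows that all the bottleneck distances are at most $2^{-k-2}$.
\end{proof}

\section{Future directions}

We have not determined the least dimension in which the PHT fails to be injective on absolute retracts. The construction uses two dimensions to cap a parallelogram, three such factors to keep the trenches disjoint, and one vertical dimension. A more economical way of routing the trenches might lower the total.

Our shapes are also not manifolds, since infinitely many pits touch along common faces. It would be interesting to know whether two topological balls in some $\R^n$ can have the same transform. Finally, the number of bars of length $2^{-k}$ in our examples grows faster than any power of $2^k$. One may ask which growth rates are compatible with a failure of injectivity.

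\begin{thebibliography}{99}

\bibitem{AC}
R.~D. Anderson and Gustave Choquet.
A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits.
\emph{Proceedings of the American Mathematical Society}, 10:347--353, 1959.

\bibitem{BMS}
Ulrich Bauer, Anibal~M. Medina-Mardones, and Maximilian Schmahl.
Persistent homology for functionals.
arXiv:2107.14247, 2021.

\bibitem{Berkouk}
Nicolas Berkouk.
Persistence and the sheaf-function correspondence.
arXiv:2207.06335, 2022.

\bibitem{Borsuk}
Karol Borsuk.
\emph{Theory of Retracts}.
PWN, Warsaw, 1967.

\bibitem{CSGO}
Fr\'ed\'eric Chazal, Vin de~Silva, Marc Glisse, and Steve Oudot.
\emph{The Structure and Stability of Persistence Modules}.
Springer, 2016.

\bibitem{CEH}
David Cohen-Steiner, Herbert Edelsbrunner, and John Harer.
Extending persistence using Poincar\'e and Lefschetz duality.
\emph{Foundations of Computational Mathematics}, 9(1):79--103, 2009.

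\bibitem{CMT}
Justin Curry, Sayan Mukherjee, and Katharine Turner.
How many directions determine a shape and other sufficiency results for two topological transforms.
\emph{Transactions of the American Mathematical Society, Series B}, 9:1006--1043, 2022.

\bibitem{Dold}
Albrecht Dold.
\emph{Lectures on Algebraic Topology}.
Springer, 1972.

\bibitem{EK}
Herbert Edelsbrunner and Michael Kerber.
Alexander duality for functions: the persistent behavior of land and water and shore.
In \emph{Proceedings of the 28th Annual Symposium on Computational Geometry}, pages 249--258, 2012.

\bibitem{FL}
Patrizio Frosini and Claudia Landi.
Uniqueness of models in persistent homology: the case of curves.
arXiv:1012.5783, 2010.

\bibitem{GLM}
Robert Ghrist, Rachel Levanger, and Huy Mai.
Persistent homology and Euler integral transforms.
\emph{Journal of Applied and Computational Topology}, 2(1):55--60, 2018.

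\bibitem{GKOS}
Jette Gutzeit, Kalani Kistler, Tim Ophelders, and Anna Schenfisch.
Which vertical graphs are non VPHT reconstructible?
arXiv:2603.07809, 2026.

\bibitem{Hanner}
Olof Hanner.
Some theorems on absolute neighborhood retracts.
\emph{Arkiv f\"or Matematik}, 1:389--408, 1951.

\bibitem{OS}
Steve Oudot and Elchanan Solomon.
Inverse problems in topological persistence.
arXiv:1810.10813, 2018.

\bibitem{Schneider}
Rolf Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second edition, 2014.

\bibitem{TMB}
Katharine Turner, Sayan Mukherjee, and Doug~M. Boyer.
Persistent homology transform for modeling shapes and surfaces.
\emph{Information and Inference}, 3(4):310--344, 2014.

\bibitem{TRM}
Katharine Turner, Vanessa Robins, and James Morgan.
The Extended Persistent Homology Transform of manifolds with boundary.
arXiv:2208.14583, 2022.

\end{thebibliography}

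\end{document}
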